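# Boundary-induced Loss of the Homogeneous Superradiant Phase in Arbitrarily Long Dicke Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Open ends are known to change the steady states of short dissipative Dicke chains and to distort the homogeneous superradiant phase near the edges of longer ones. Here we prove, for the mean-field dynamics, that they can remove this phase from the entire bulk of a chain of any length. If the photon hopping exceeds $(\omega_c-\kappa)/2$, there is a size-independent window of couplings in which the ring has a stable homogeneous phase, while every stable state of the open chain consists of domains of bounded length. The condition on the hopping is sharp. For all but weak loss, the window extends to infinite coupling as the lowest photon frequency approaches zero. Cutting one bond of a ring can therefore force an extensive number of domain walls.

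## Introduction

In the Dicke lattice model, collective light-matter coupling competes with photon hopping and loss. Zou et al. [1] showed that its normal phase (NP) gives way to a homogeneous superradiant phase (SRP) at weak hopping and to a modulated SRP at stronger hopping. Multistability was later found for two sites [2] and classified for rings of up to six sites [3]. Large closed rings were studied in Ref. [4].

Wei et al. [5] compared periodic and open boundary conditions (PBC and OBC). They obtained the phase diagrams for $N=3$ numerically and showed that no SRP of an open chain is exactly homogeneous. That argument leaves room for a homogeneous bulk with two thin boundary layers, which is what their example with $N=50$ shows. They also found that the boundary dependence of the NP threshold fades as $N$ grows. Bulk phases that depend on the boundary occur in nonreciprocal lattices [6], but the hopping here is reciprocal. This leaves open whether the boundary affects the bulk phases as $N\to\infty$.

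We show that it does, and we find the exact range of hopping for which it shifts the onset of homogeneous order. The result covers all stable steady states, without an ansatz for their shape. The proof adapts two known ideas: cutoff tests for stable solutions of elliptic equations [7], and the envelope equation at a reversible 1:1 resonance [8,9].

## Dicke lattice model

We use the model of Ref. [5],

$$
H=\sum_{i,j}W_{ij}c_i^\dagger c_j+\sum_{j=1}^N\Big[\omega_aS_j^z+\frac{2g}{\sqrt{N_a}}(c_j+c_j^\dagger)S_j^x\Big],
$$

with photon loss $\kappa\sum_j(2c_j\rho c_j^\dagger-\{c_j^\dagger c_j,\rho\})$. The matrix $W$ has diagonal entries $\omega_c$, nearest-neighbor entries $-\xi$, and corner entries $-\lambda$. PBC means $\lambda=\xi$ and OBC means $\lambda=0$. Throughout,

$$
\omega_a>0,\qquad 0<\kappa<\omega_c,\qquad 0<\xi<\omega_c/2 .
$$

Thus $W\ge\omega_1:=\omega_c-2\xi>0$. As in Refs. [1,3,5], we take $N_a\to\infty$ first and work with the mean-field equations. Define

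$$
u_j=-\frac{4g\,\mathrm{Re}\langle c_j\rangle}{\omega_a\sqrt{N_a}},\qquad (x_j,y_j,z_j)=\frac{2\langle\mathbf S_j\rangle}{N_a},\qquad \gamma=\frac{4g^2}{\omega_a},
$$

where the spin vectors have unit length. Eliminating $\mathrm{Im}\langle c_j\rangle$ gives, with $M=W+\kappa^2W^{-1}$,

$$
\begin{aligned}
&W^{-1}(\ddot u+2\kappa\dot u)+Mu=\gamma x,\\
&\dot x_j=-\omega_ay_j,\qquad \dot y_j=\omega_a(x_j+u_jz_j),\qquad \dot z_j=-\omega_au_jy_j .
\end{aligned}\tag{1}
$$

We call a steady state *stable* if its linearization has no eigenvalue with positive real part. This includes marginal states, which strengthens the nonexistence statements below.

Let $h(u)=(1+u^2)^{-1/2}$ and $s(u)=uh(u)$, so that $s'=h^3$. Section S1 of the Supplementary Materials (SM) shows that stable steady states correspond exactly to solutions of

$$
Mu=\gamma s(u),\qquad M-\gamma\,\mathrm{diag}\,s'(u_j)\ge0, \tag{2}
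$$

with $x_j=s(u_j)$. It also shows that almost every trajectory converges to such a state.

Put $M_0=\omega_1+\kappa^2/\omega_1$ and $\xi_L=(\omega_c-\kappa)/2$. The two known thresholds of the infinite ring [1,5] are

$$
\gamma_c=\begin{cases}M_0,&\xi\le\xi_L,\\ 2\kappa,&\xi>\xi_L,\end{cases}\qquad\quad \gamma_H=\sqrt{M_0^3/\gamma_c}. \tag{3}
$$

The NP becomes unstable at $\gamma_c$. For $\gamma>M_0$ the ring has the homogeneous SRP $u_j=\pm u_*$, where $u_*>0$ and $h_*:=h(u_*)=M_0/\gamma$. Since $M\ge\gamma_c$ and $\gamma s'(u_*)=M_0^3/\gamma^2$, this state is asymptotically stable for every $N$ when $\gamma>\gamma_H$.

## Phase diagram for $N\to\infty$

A *domain* is a set of consecutive sites on which $u_j\ge0$ throughout, or $u_j\le0$ throughout. Let $\ell_N^{P}(\gamma)$ and $\ell_N^{O}(\gamma)$ be the greatest domain length among all stable steady states under PBC and OBC. Define

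$$
\gamma_{P(O)}=\inf\{\gamma>\gamma_c:\ \sup_N\ell_N^{P(O)}(\gamma)=\infty\},
$$

with $\inf\emptyset=\infty$. Any state with a nearly homogeneous superradiant bulk has long domains. Hence $\gamma_O$ is a lower bound for the onset of such states, however the boundary layers are arranged.

**Theorem.**

1. Under PBC, $\gamma_P=\gamma_H$.

2. If $\xi\le\xi_L$, then $\gamma_O=\gamma_P$. For each $\gamma>\gamma_c$, the open chain has a stable state in which the number of sign changes and $\sum_j(|u_j|-u_*)^2$ are bounded independently of $N$.

3. If $\xi>\xi_L$, then $\gamma_O>\gamma_P$. More precisely, there are $\delta>0$ and $L<\infty$, depending only on $\omega_c,\kappa,\xi$, such that
$$
\ell_N^O(\gamma)\le L\qquad\text{for all }N\text{ and all }\gamma\in[\gamma_H,\gamma_H+\delta].
$$

4. If $\omega_c-2\xi\ge\kappa/22$, then $\gamma_O<\infty$. For all sufficiently large $\gamma$ and $N$, the open chain has a stable state with every $u_j>0$.

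5. If $\kappa\ge\omega_c/18$, there are $\xi_\infty<\omega_c/2$ and $L<\infty$ such that $\ell_N^O(\gamma)\le L$ for all $\xi\in(\xi_\infty,\omega_c/2)$, all $\gamma\ge\gamma_H$ and all $N$. For these $\xi$, $\gamma_O=\infty$.

For the parameters of Ref. [5], $\omega_a=\omega_c=\omega$ and $\kappa=0.4\omega$, this gives three regimes.

| Hopping | Onset of long domains |
|---|---|
| $0<\xi\le0.3\omega$ | $\gamma_O=\gamma_P$ |
| $0.3\omega<\xi\le0.49\omega$ | $\gamma_P<\gamma_O<\infty$ |
| $\xi$ sufficiently close to $0.5\omega$ | $\gamma_P<\gamma_O=\infty$ |

The $N=50$ profile of Ref. [5] was computed at $\xi=0.2\omega$, in the first regime, where the boundary does not shift the onset. At $\xi=0.4\omega$, the NP becomes unstable at $g\approx0.447\omega$, and the window of part 3 begins at $g\approx0.529\omega$.

## Open boundary effects in the bulk

The first effect is the loss of the homogeneous phase itself. For $\xi>\xi_L$ and $\gamma=\gamma_H$, the homogeneous SRP has a soft mode at the wave number $k$ defined by

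$$
2\xi\cos k=\omega_c-\kappa,\qquad 0<k<\pi/2. \tag{4}
$$

A boundary layer would be a modulation $A_je^{ikj}+\mathrm{c.c.}$ that dies out with distance. Its envelope obeys, to leading order,

$$
A_{j+1}-2A_j+A_{j-1}=-\beta|A_j|^2A_j ,
$$

and $\beta$ turns out to be positive for all parameters. The envelope therefore moves like a particle in a quartic well and does not come to rest. Section S2 makes this rigorous and also excludes modulations of large amplitude.

The second effect is dynamical. Take $\xi>\xi_L$ and $\gamma_H<\gamma\le\gamma_H+\delta$. The homogeneous SRP attracts an open set of initial states of the ring. Once one bond is cut, almost every initial state relaxes to a stable state of the open chain, and by part 3 every $L+1$ consecutive sites then contain both signs. The final state has at least $\lfloor N/(L+1)\rfloor$ domain walls.

The third effect is that the bond need not be cut completely. For $\xi>\xi_L$ and every fixed $\lambda\in[0,\xi)$, there is a window above $\gamma_H$ in which no sufficiently long ring has a stable state consisting of a single domain (Sec. S3).

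## Conclusion

The boundary condition changes the bulk phase diagram of the dissipative Dicke chain at arbitrarily large $N$. It shifts the onset of homogeneous superradiant order if and only if $\xi>(\omega_c-\kappa)/2$, and the shift can be infinite. A ring with one tunable link would give a direct test.

The constants $\delta$, $L$ and $\xi_\infty$ come from compactness arguments, and we have not determined their values. We also do not claim that long domains exist at every coupling above $\gamma_O$. Computing $\gamma_O$, and including fluctuations at finite $N_a$, remain open.

---

## Supplementary Materials

We write $\nabla f_j=f_{j+1}-f_j$, $\Delta f_j=f_{j+1}-2f_j+f_{j-1}$, and $\Lambda=W-\kappa$. Since $M^{-1}=\mathrm{Re}(W-i\kappa)^{-1}$, a Neumann series gives

$$
\|M^{-1}\|_{\infty\to\infty}\le\Gamma:=\big(|\omega_c-i\kappa|-2\xi\big)^{-1}.
$$

Every steady state therefore satisfies $|u_j|\le\gamma\Gamma$, uniformly in $N$.

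### S1. Stability and relaxation

This section holds for all $0\le\lambda\le\xi$. It uses the classical energy method for damped mechanical systems.

**Lemma 1.** A steady state is stable if and only if all $z_j<0$ and Eq. (2) holds. If the inequality in Eq. (2) is strict, the state is asymptotically stable.

*Proof.* Steady states satisfy $y=0$, $x_j=-u_jz_j$ and $Mu=\gamma x$. Thus $z_j=\pm h(u_j)\ne0$, and $z_j<0$ gives $x_j=s(u_j)$. On the unit sphere, $\delta z_j=u_j\delta x_j$. With $\zeta=(\delta u,\delta x)$, the linearization is $\mathcal M\ddot\zeta+\mathcal C\dot\zeta+\mathcal K\zeta=0$, where

$$
\mathcal M=\begin{pmatrix}W^{-1}&0\\0&-\frac{\gamma}{\omega_a^2z}\end{pmatrix},\quad
\mathcal C=\begin{pmatrix}2\kappa W^{-1}&0\\0&0\end{pmatrix},\quad
\mathcal K=\begin{pmatrix}M&-\gamma\\-\gamma&-\frac{\gamma(1+u^2)}{z}\end{pmatrix}.
$$

The lower right blocks are diagonal.

Consider an eigenvector with eigenvalue $i\nu$, where $\nu\neq0$ is real. Pairing the equation with $\zeta$ and taking the imaginary part gives $\zeta^\dagger\mathcal C\zeta=0$. Then $\delta u=0$, and the first row gives $\delta x=0$. So no such eigenvalue exists.

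A Jordan chain at zero would satisfy $\mathcal K\zeta_0=0$ and $\mathcal C\zeta_0+\mathcal K\zeta_1=0$. This gives $\zeta_0^\dagger\mathcal C\zeta_0=0$ and, in the same way, $\zeta_0=0$.

For a stable state, every linearized solution therefore converges to a point of $\ker\mathcal K$. The nonincreasing quantity $\dot\zeta^T\mathcal M\dot\zeta+\zeta^T\mathcal K\zeta$ tends to zero, so it is nonnegative for all initial data. Hence $\mathcal M>0$ and $\mathcal K\ge0$. The first condition means $z_j<0$. The second is then the inequality in Eq. (2), by the Schur complement.

Conversely, under these conditions each eigenvalue solves a scalar quadratic equation with nonnegative coefficients and positive leading coefficient. Its real part is therefore nonpositive. If $\mathcal K>0$, zero is not an eigenvalue, so all real parts are negative. ∎

**Lemma 2.** Almost every trajectory of Eq. (1) converges to a stable steady state.

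*Proof.* The function

$$
F=\tfrac12\dot u^TW^{-1}\dot u+\tfrac12u^TMu+\gamma\sum_j(z_j-u_jx_j)
$$

has compact sublevel sets and satisfies $\dot F=-2\kappa\,\dot u^TW^{-1}\dot u$. If $\dot u\equiv0$, then $x$ is constant and $y=0$, so the trajectory is stationary. By LaSalle's principle, every trajectory approaches the set of steady states.

This set is finite. Its points solve $x_j^2+z_j^2=1$ and $x_j+\gamma z_j(M^{-1}x)_j=0$. A complex projective solution at infinity would satisfy $x_j^2+z_j^2=0$ and $z_j(M^{-1}x)_j=0$ for all $j$. This implies $x^\dagger M^{-1}x=0$, so $x=z=0$, which is impossible. A projective variety that misses a hyperplane is finite.

Each trajectory thus has a single limit. By the center-stable manifold theorem [10], the points converging to a given unstable state lie in a countable union of submanifolds of positive codimension. They form a null set. ∎

### S2. Rigidity on a half-line

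In this section $\xi>\xi_L$, and $W=\omega_1-\xi\Delta$ is the translation-invariant operator. Multiplying the equation in (2) by $W$ gives

$$
(W^2+\kappa^2)u=\gamma Ws(u). \tag{S1}
$$

Testing the inequality in (2) on $W\psi$, and using $W(M-2\kappa)W=\Lambda W\Lambda$, gives

$$
\sum_j\big(\gamma s'(u_j)-2\kappa\big)|(W\psi)_j|^2\le\langle\Lambda\psi,W\Lambda\psi\rangle. \tag{S2}
$$

Both conditions are local, so they pass to pointwise limits.

**Lemma 3.** Let $2\kappa<\gamma\le\gamma_H$. Let $(u_j)_{j\ge0}$ be bounded, with $u_j\ge0$ for $j\ge1$. Suppose that (S1) holds for $j\ge2$, and that (S2) holds for every finitely supported $\psi$ on $j\ge2$. Then $\gamma=\gamma_H$ and $u_j=u_*$ for all $j\ge0$.

*Proof.* The constants $C$ and $C'$ are positive and may change from line to line.

**Step 1: stability forces decay.** Fix a smooth function $f$, supported in $[1/2,3]$ and equal to $1$ on $[1,2]$. For large $R$, put $\chi_j=f(j/R)$ and $\psi_j=\chi_je^{ikj}$. By Eq. (4),

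$$
(\Lambda\psi)_j=-\xi e^{ikj}\big[\cos k\,\Delta\chi_j+i\sin k\,(\chi_{j+1}-\chi_{j-1})\big].
$$

Thus $|\Lambda\psi|=O(R^{-1})$ and $|(W\psi)_j|^2=\kappa^2\chi_j^2+O(R^{-2})$. Both sequences are supported on $O(R)$ sites, so (S2) gives

$$
\sum_j\chi_j^2\big(\gamma s'(u_j)-2\kappa\big)\le C/R .
$$

Equation (S1) can be written as

$$
\omega_1\big[M_0u-\gamma s(u)\big]=\xi\Delta\big[(W+\omega_1)u-\gamma s(u)\big].
$$

Multiply it by $\chi^2$ and sum by parts twice. The result is $\sum_j\chi_j^2[M_0u_j-\gamma s(u_j)]=O(1/R)$. For any fixed $\mu$, we conclude that

$$
\sum_j\chi_j^2\Psi(u_j)\le C/R,\qquad \Psi(u):=\gamma s'(u)-2\kappa+\mu\big[M_0u-\gamma s(u)\big]. \tag{S3}
$$

Suppose first that $\gamma\le M_0$. The bracket in $\Psi$ is positive for $u>0$, and $\Psi(0)=\gamma-2\kappa>0$. For large $\mu$, $\Psi$ has a positive lower bound on the range of $(u_j)_{j\ge1}$. This contradicts (S3).

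If $\gamma>M_0$, choose $\mu=3h_*^2/u_*$. With $h=h(u)$, direct expansion gives the identity

$$
\frac{\Psi(u)}{\gamma}=\Big(h_*^3-\frac{2\kappa}{\gamma}\Big)+(h-h_*)^2(h+2h_*)+\frac{3h_*^2}{u_*}(h-h_*)(u_*-u). \tag{S4}
$$

The function $h$ decreases strictly on $u\ge0$, and $h'(u_*)<0$. The last two terms are therefore at least $C(u-u_*)^2$ on any bounded interval of $u\ge0$.

The first term equals $(M_0^3/\gamma^2-2\kappa)/\gamma$. It is positive for $\gamma<\gamma_H$, which again contradicts (S3). Hence $\gamma=\gamma_H$.

Put $v=u-u_*$. Equations (S3) and (S4) give $\sum_{R\le j\le2R}v_j^2\le C/R$. Summing over dyadic intervals yields

$$
\sum_{j\ge R}v_j^2\le C/R. \tag{S5}
$$

**Step 2: the envelope equation.** Since $\gamma s'(u_*)=2\kappa$, Eq. (S1) becomes

$$
\Lambda^2v=WQ,\qquad Q=\gamma[s(u_*+v)-s(u_*)]-2\kappa v=av^2+bv^3+O(v^4), \tag{S6}
$$

with

$$
a=-\tfrac32\gamma u_*h_*^5,\qquad b=\tfrac12\gamma h_*^7(4u_*^2-1).
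$$

Put $n=\Lambda v$ and

$$
\rho_j=|v_j|+|v_{j+1}|+|n_j|^{1/2}+|n_{j+1}|^{1/2}.
$$

By (S5), $\rho_j\to0$. The recurrences $\Lambda v=n$ and $\Lambda n=WQ$ give $\rho_{j\pm1}\le C\rho_j$ for large $j$. We write $O(\rho^m)$ for a quantity bounded by $C\rho_j^m$ for all large $j$. Such bounds are unaffected by bounded shifts of $j$.

A trigonometric polynomial $q(\theta)$ acts on sequences as the finite combination of shifts that multiplies $e^{i\theta j}$ by $q(\theta)$. The symbols of $W$ and $\Lambda$ are $\omega(\theta)=\omega_c-2\xi\cos\theta$ and $\Lambda(\theta)=\omega(\theta)-\kappa$. The latter has only the simple zeros $\pm k$. Dividing out a zero of the symbol gives two rules:

- $q(B_je^{i\theta j})=q(\theta)B_je^{i\theta j}+O(\nabla B)$.
- If $q$ has a double zero at $\theta$, then $q(B_je^{i\theta j})=O(\Delta B)$.

The errors involve only boundedly many sites near $j$.

Because $0<k<\pi/2$, none of the points $0,-k,\pm2k,\pm3k$ equals $k$ modulo $2\pi$. By Hermite interpolation, choose a trigonometric polynomial $p$ with zeros of order at least three at these points, and with $p(k)=1$, $p'(k)=0$. Define

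$$
A_j=e^{-ikj}(pv)_j,\qquad V_j=A_je^{ikj}+\mathrm{c.c.}
$$

Then $A=O(\rho)$. The symbol $(e^{i(\theta-k)}-1)p(\theta)$ is divisible by $\Lambda$, so $\nabla A=O(n)=O(\rho^2)$.

The two quotients

$$
p_1(\theta)=\frac{[2\cos(\theta-k)-2]\,p(\theta)}{\Lambda(\theta)^2},\qquad
p_2(\theta)=\frac{1-p(\theta)-\overline{p(-\theta)}}{\Lambda(\theta)^2}
$$

are trigonometric polynomials, because both numerators have double zeros at $\pm k$. Equation (S6) now gives the exact identities

$$
\Delta A_j=e^{-ikj}(p_1WQ)_j,\qquad v=V+p_2WQ. \tag{S7}
$$

By construction:

- $p_1(k)=-(2\xi\sin k)^{-2}$ and $p_1(-k)=0$.
- $p_1$ has at least double zeros at $0,\pm2k,\pm3k$.
- $p_2=\Lambda^{-2}$ at $0$ and $\pm2k$.

Since $Q=O(\rho^2)$, the second identity in (S7) gives $Q=aV^2+O(\rho^3)$. The term $V^2$ contains only the harmonics $0,\pm2k$, and the first differences of its amplitudes are $O(\rho^3)$. Hence $\Delta A=O(\rho^3)$ and $v=V+V_2+O(\rho^3)$, where

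$$
V_2=a\big[2D_0|A|^2+D_2(A^2e^{2ikj}+\mathrm{c.c.})\big],\qquad D_m=\frac{\omega(mk)}{\Lambda(mk)^2}>0 .
$$

It follows that $Q=aV^2+2aVV_2+bV^3+O(\rho^4)$. Insert this into the first identity in (S7).

The term $aV^2$ contributes $O(\rho^4)$, because $p_1$ has double zeros at its harmonics and $\Delta(A^2),\Delta|A|^2=O(\rho^4)$. The cubic terms contain the harmonics $\pm k,\pm3k$, and the first differences of their amplitudes are $O(\rho^4)$. Only the harmonic $+k$ survives. Using $\omega(k)=\kappa$, we obtain

$$
\Delta A=-\beta|A|^2A+O(\rho^4),\qquad \beta=\frac{\kappa\,(3b+4a^2D_0+2a^2D_2)}{(2\xi\sin k)^2}. \tag{S8}
$$

Here $D_0^{-1}=M_0-2\kappa=\gamma h_*^3u_*^2$, so $4a^2D_0=9\gamma h_*^7$. Therefore

$$
3b+4a^2D_0=\gamma h_*^7\big(6u_*^2+\tfrac{15}{2}\big)>0,
$$

and $\beta>0$.

**Step 3: the envelope cannot decay so fast.** Define

$$
I_j=|\nabla A_j|^2+\tfrac\beta2|A_j|^4 .
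$$

Clearly $I=O(\rho^4)$. For the reverse bound, (S7) gives $v=O(|A_j|)+O(\rho^2)$ on the sites near $j$, so $Q=O(|A_j|^2)+O(\rho^4)$ there. Applying $\Lambda$ to the second identity in (S7) gives $n=O(|\nabla A_j|+|A_j|^2)+O(\rho^3)$. Together these show that

$$
\rho_j^2\le C\big(|A_j|^2+|\nabla A_j|+\rho_j^3\big).
$$

Thus $I_j$ and $\rho_j^4$ are comparable for large $j$.

By (S8), the terms of order $\rho^5$ cancel in the increment of $I$:

$$
I_j-I_{j-1}=2\,\mathrm{Re}\Big[\overline{\nabla A_{j-1}}\,\big(\Delta A_j+\beta|A_j|^2A_j\big)\Big]+O(\rho^6)=O(I_j^{3/2}).
$$

Suppose that $v$ does not vanish for all large $j$. Then $I_j>0$ for large $j$, and $I_j^{-1/2}$ has bounded increments. Hence $I_j\ge C'/j^2$ and

$$
T_R:=\sum_{j\ge R}I_j\ge C'/R. \tag{S9}
$$

We now bound $T_R$ from above. Let $\|\cdot\|$ be the $\ell^2$ norm on $j\ge R$. By (S5), $\|A\|^2\le C/R$, so $T_R$ is finite. As $R\to\infty$,

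$$
\sum_{j\ge R}|A_j|^4=o(1/R),\qquad \|\Delta A\|^2\le C\sum_{j\ge R}I_j^{3/2}=o(T_R).
$$

For every integer $m\ge1$,

$$
A_{j+m}=A_j+m\nabla A_j+\sum_{l=1}^{m-1}(m-l)\Delta A_{j+l}.
$$

This gives $\|\nabla A\|\le2\|A\|/m+m\|\Delta A\|$. For fixed $m$, we obtain

$$
T_R\le\frac{C}{m^2R}+o(T_R)+o(1/R),
$$

with $C$ independent of $m$. Thus $\limsup_R RT_R\le C/m^2$ for every $m$, which contradicts (S9).

So $v_j=0$ for all large $j$. Equation (S6) at site $j\ge2$ determines $v_{j-2}$ from the next four values. Backward induction gives $v_j=0$ for all $j\ge0$. ∎

### S3. Parts 1 and 3, and the weak link

For $\xi\le\xi_L$ we have $\gamma_H=\gamma_c$, and part 1 follows from the stability of the homogeneous SRP. Assume now that $\xi>\xi_L$.

Consider any sequence of stable states with domains whose lengths tend to infinity, at couplings tending to $\gamma\in(2\kappa,\gamma_H]$. By symmetry we may assume that $u\ge0$ on these domains. Extend each domain as far as possible and label its first site $j=1$. If a domain fills a ring, start at any site.

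The fields are uniformly bounded, so a subsequence converges at each $j\ge0$. At an open end we set $u_0=0$. The limit satisfies the hypotheses of Lemma 3.

For fixed $\gamma\in(2\kappa,\gamma_H)$, the lemma excludes such a sequence under either boundary condition. This proves part 1 and shows that $\gamma_O\ge\gamma_H$.

If part 3 were false, there would be such a sequence under OBC with couplings tending to $\gamma_H$. The site preceding each domain either has $u_0<0$ or is the fictitious boundary site with $u_0=0$. The limit therefore has $u_0\le0$. Lemma 3 gives $u_0=u_*>0$, a contradiction. ∎

For the weak link, fix $\lambda\in[0,\xi)$. Suppose that stable single-domain states exist along a sequence with $N\to\infty$ and $\gamma\to\gamma_H$. Take a pointwise limit centered on the link. Applied on each side, Lemma 3 gives $u\equiv u_*$ up to a global sign. At the second site from the link, the equation $(W^2+\kappa^2)u=\gamma Ws(u)$, with the link included in $W$, then reduces to $\xi(\lambda-\xi)u_*=0$. This is impossible. ∎

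### S4. Parts 2 and 4

**Part 2.** Here $\omega_1\ge\kappa$ and $\gamma>M_0$. Let $u$ minimize the coercive function

$$
E(u)=\tfrac12u^T(M-M_0)u+\sum_jU(u_j),\qquad U(u)=\frac{M_0}{2}\Big(\sqrt{1+u^2}-\frac{\gamma}{M_0}\Big)^2 .
$$

The first- and second-order conditions for a minimum are Eq. (2), so $u$ is stable. Also $U(u)\ge C(|u|-u_*)^2$.

For $\omega_1\le\omega<2\omega_c$,

$$
\frac{(\omega-\omega_1)^2}{2\omega_c}\le\omega+\frac{\kappa^2}{\omega}-M_0=(\omega-\omega_1)\Big(1-\frac{\kappa^2}{\omega\omega_1}\Big)\le\omega-\omega_1 .
$$

Apply these bounds to $W$ and compare $u$ with the constant trial vector $u_*$. With $u_0=u_{N+1}=0$, this gives

$$
\frac{\xi^2}{4\omega_c}\sum_j(\Delta u_j)^2+\sum_jU(u_j)\le\xi u_*^2 .
$$

Hence $\sum_j(|u_j|-u_*)^2$ is bounded, and only boundedly many sites have $\big||u_j|-u_*\big|>u_*/4$. Away from those sites and the ends, a sign change between $j$ and $j+1$ forces $|\Delta u_j|\ge u_*$. The number of sign changes is therefore bounded, and $\ell_N^O$ grows linearly with $N$. ∎

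**Part 4.** Let $w=re^{i\vartheta}$, with $r<1$, solve $\xi(w+w^{-1})=\omega_c-i\kappa$. Then

$$
(r^{-1}+r)\cos\vartheta=\omega_c/\xi,\qquad (r^{-1}-r)\sin\vartheta=\kappa/\xi. \tag{S10}
$$

Thus $0<\vartheta<\pi/2$. Moreover, $\cosh(\ln r)\ge1/\cos\vartheta>\cosh\vartheta$, so $r<e^{-\vartheta}$. These facts also hold at $\xi=\omega_c/2$.

Under OBC, the vector $\mathbf 1=(1,\dots,1)$ satisfies

$$
(M^{-1}\mathbf 1)_j=\mathrm{Re}\,\frac{1-(w^j+w^{N+1-j})/(1+w^{N+1})}{\omega_1-i\kappa}.
$$

This is symmetric about the center. For $j\le(N+1)/2$, it differs by $O(r^{N/2})$ from

$$
\frac{\omega_1(1-\mathrm{Re}\,w^j)+\kappa\,\mathrm{Im}\,w^j}{\omega_1^2+\kappa^2}.
$$

If $j\vartheta\le\pi$, the numerator is at least $\omega_1(1-r)$. Otherwise $r^j<e^{-\pi}$, and the numerator is at least $\omega_1-(\omega_1+\kappa)e^{-\pi}$. This is positive for $\omega_1\ge\kappa/22$, since $e^\pi>23$.

So there is $\eta\in(0,\Gamma)$ with $(M^{-1}\mathbf 1)_j\ge2\eta$ for all $j$ and all large $N$. On the cube $[1-\eta/\Gamma,1]^N$, every component of $M^{-1}x$ is then at least $\eta$.

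For large $\gamma$, independently of $N$, the map $x\mapsto s(\gamma M^{-1}x)$ sends this cube into itself. Brouwer's theorem gives a steady state with $u_j\ge\gamma\eta$. It is stable for large $\gamma$, because $\gamma s'(u_j)\le\gamma^{-2}\eta^{-3}<2\kappa$ and $M\ge2\kappa$. ∎

### S5. Part 5

Suppose that the domain bound fails. Then there are stable states of open chains with $\xi\to\omega_c/2$, $\gamma\ge\gamma_H\to\infty$, and domains whose lengths tend to infinity.

Test the inequality in (2) on $We_j$, where $e_j$ is a unit vector. Since $\|W\|<2\omega_c$,

$$
\gamma\,\omega_c^2\,(1-x_j^2)^{3/2}\le(W^3+\kappa^2W)_{jj}\le8\omega_c^3+2\kappa^2\omega_c .
$$

Hence $|x_j|\to1$ uniformly on the chain.

Extend $x$ to $\mathbb Z$ by odd reflection about the two fictitious boundary sites, where $x=0$. The method of images gives

$$
\frac{u_j}{\gamma}=\mathrm{Re}\Big[G\sum_{l\in\mathbb Z}w^{|j-l|}x_l\Big],\qquad G=\frac1{\xi(w^{-1}-w)} .
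$$

As before, take maximal nonnegative domains beginning at $j=1$ and pass to a pointwise limit. The limit has $x_j=1$ for $j\ge1$, and $w$ tends to its value at $\xi=\omega_c/2$, where still $r<1$. At that point a constant $x$ contributes $\mathrm{Re}[1/(-i\kappa)]=0$ to the field. Dominated convergence gives

$$
0\le\lim\frac{u_j}{\gamma}=-\mathrm{Re}\big(GZw^j\big)\quad(j\ge1),\qquad Z=\sum_{l\ge0}(1-x_{-l})w^l .
$$

Since $0<\vartheta<\pi/2$, the real part of a nonzero multiple of $w^j$ takes both signs as $j$ increases. Therefore $Z=0$. There are two cases.

If the domain starts at the boundary, then $x_0=0$ and $x_{-l}=-1$ for $l\ge1$. This gives $Z=(1+w)/(1-w)\ne0$.

Otherwise $x_0=-1$. All coefficients $1-x_{-l}$ lie in $[0,2]$, and $\mathrm{Re}\,w^l$ can be negative only if $l\vartheta>\pi/2$. Using $r<e^{-\vartheta}$,

$$
\mathrm{Re}\,Z\ge2-2\sum_{l\vartheta>\pi/2}r^l\ge2-\frac{2e^{-\pi/2}}{1-r}.
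$$

At $\xi=\omega_c/2$, Eq. (S10) gives

$$
\frac{\kappa}{\omega_c}=\frac{(1-r^2)^2}{2r(1+r^2)} .
$$

The right side decreases with $r$ and is below $1/18$ at $r=0.79$. So $\kappa\ge\omega_c/18$ implies $1-r>0.21>e^{-\pi/2}$, and $\mathrm{Re}\,Z>0$.

Both cases contradict $Z=0$, which proves the domain bound for $\gamma\ge\gamma_H$. We may take $\xi_\infty>\xi_L$, and Sec. S3 then covers $\gamma_c<\gamma<\gamma_H$. Hence $\gamma_O=\infty$. ∎
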